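# Exact Vortices and Critical Fields in Charged Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive rigorous bounds on the magnetic response of the classical relativistic charged condensate. Exact vortex solutions exist for every winding number and every ratio $\kappa=m_H/m_\gamma$ of the scalar and photon masses. For $\kappa\ge10^4$ the lower critical field is $(m_\gamma^2/8e)(\ln\kappa+c)$ with $0.56\le c\le2.09$, with no assumption on the shape, number or signs of the vortices. For the axially symmetric vortex the constant lies between $2.02$ and $2.09$ at large $\kappa$; the earlier estimate was $14$. At small $\kappa$ we find a different law, $H_{c1}\propto J_0^{2/3}$, where $J_0$ is the background density. We also obtain the energy and magnetization of the mixed state at both low and high vortex density. The latter result holds up to arbitrarily strong fields, since there is no upper critical field.

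## 1 Introduction and Summary

Take a dense gas of scalars of mass $m_H$ and charge $2e$, neutralized by fermions of charge $-e$ and number density $J_0$. At low temperature the scalars can condense, giving the photon a mass $m_\gamma^2=2e^2J_0/m_H$. No Higgs potential is involved: Gauss's law holds the scalar density in place. This charged condensate has been proposed as the state of matter in the cores of helium white dwarfs [1].

Gabadadze and Rosen [2] constructed approximate vortices in the condensate by matching expansions at $\kappa\equiv m_H/m_\gamma\gg1$. With a caution about the numerical coefficients, they obtained

$$H_{c1}=\frac{m_\gamma^2}{8e}(\ln\kappa+14),\qquad H_{c2}=\frac{m_Hm_\gamma}{e}. \tag{1}$$

The nonrelativistic version of the system is known as the charged Bose liquid. There Alexandrov [3] computed the vortex core numerically and found $H_{c1}$ to logarithmic accuracy (see also [4]). Kabanov and Alexandrov [5] found numerically, in a uniform field, that the vortex lattice has no upper critical field at zero temperature, and traced this to charge neutrality. Self-dual vortices on a charged background are known in models with a quartic potential and an additional neutral scalar [6]. We know of no existence proof, and no critical field with a controlled error, for the theory of Ref. [2].

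In this work we supply both. We show that the vortex equations of Ref. [2] have a smooth, neutral, finite-energy solution for every $\kappa>0$ and every winding number. We then minimize the energy over all periodic configurations, with arbitrarily large cells, and prove that

$$\ln\kappa+0.56\le\frac{8eH_{c1}}{m_\gamma^2}\le\ln\kappa+2.09\qquad(\kappa\ge10^4). \tag{2}$$

At $\kappa=10^6$ this fixes $H_{c1}$ to about $\pm5\%$, and shows that (1) is too large by a factor of at least $1.7$. For the axially symmetric unit vortex the tension is determined more closely:

$$\text{tension}=\frac{\pi J_0}{4m_H}(\ln\kappa+c),\qquad 2.02\le c\le2.09\quad\text{for all sufficiently large }\kappa. \tag{3}$$

For light scalars the logarithmic law is replaced by a power law:

$$1.40\le\frac{2eH_{c1}}{(2e^2J_0)^{2/3}}\le1.52\qquad(\kappa\le10^{-3}). \tag{4}$$

As $\kappa\to0$ this field is parametrically lower than the one at which an isolated symmetric unit vortex would enter.

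To describe the mixed state, we measure magnetic fields in units of $m_\gamma^2/2e$ and energy densities in units of $m_\gamma^4/8e^2$. Let $\epsilon(\bar h)$ be the lowest energy density at mean induction $\bar h$. We prove that

$$\epsilon(\bar h)=\bar h^2+\frac{\bar h}{2}\Big[\ln\frac{\kappa}{1+\bar h}+O(1)\Big]\qquad(\kappa\ge1,\ 0<\bar h\le\kappa), \tag{5}$$

where $O(1)$ is bounded by an absolute constant. For all $\kappa>0$ and $\bar h>0$ we prove that

$$-\frac{\kappa^2}{\kappa^2+\bar h}\le\epsilon(\bar h)-\bar h^2-2\kappa\big(\sqrt{\kappa^2+\bar h}-\kappa\big)\le0.023\,\frac{\kappa^2}{\bar h}. \tag{6}$$

The square root is the lowest Landau level energy familiar from the ideal Bose gas [7]. The content of (6) is that it controls the Coulomb energy and the magnetic back-reaction of every configuration. The field $H_{c2}$ of (1) corresponds to $\bar h=2\kappa$. It marks the crossover between the laws (5) and (6), and the condensate survives it. Both laws can be differentiated to give the magnetization.

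Rigorous vortex energy bounds are well developed for the Ginzburg–Landau model [8], which has a local potential. The lower bounds here rest on two further ingredients: an isoperimetric inequality for the London energy, explicit and uniform in the number of vortices, and a Bogomolny bound that incorporates Gauss's law.

All statements concern the classical theory at zero temperature. We do not prove that the symmetric unit vortex is the unrestricted minimizer, as was recently shown for the Ginzburg–Landau model [9]. Accordingly, (2) is wider than (3).

The paper is organized as follows. Section 2 sets up the energy functional. Section 3 constructs the vortices and bounds their tension. Section 4 treats the lower critical field, and section 5 strong fields and light scalars. Section 6 includes the fermion response and the nonrelativistic theory.

## 2 Charged condensate: the energy functional

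The Lagrangian of Ref. [2], with the scalar chemical potential equal to $m_H$, is

$$\mathcal L=-\tfrac14F_{\mu\nu}^2+|(\partial_\mu-2ieA_\mu-im_H\delta_{\mu0})\phi|^2-m_H^2|\phi|^2-eA_0J_0 .$$

We consider static fields that are uniform along the applied magnetic field, and measure lengths in units of $1/m_\gamma$. Define

$$\psi=\sqrt{\frac{4m_H}{J_0}}\,\phi,\qquad \mathbf a=\frac{2e\mathbf A}{m_\gamma},\qquad b=\frac{2eA_0}{m_H},\qquad h=\nabla\times\mathbf a,\qquad D=\nabla-i\mathbf a .$$

We also write $f=|\psi|$, $\rho=f^2$ and $\mathbf v=\nabla\arg\psi-\mathbf a$, so that $|D\psi|^2=|\nabla f|^2+\rho|\mathbf v|^2$. With the chemical potential term subtracted, the energy per unit length is

$$\mathcal E=\int\big(|D\psi|^2+h^2\big)+\kappa^2W,\qquad W=\int\big(|\nabla b|^2+\rho b^2\big), \tag{7}$$

where $b$ solves Gauss's law, $(-\Delta+\rho)b=1-\rho$. Integrals without a displayed measure are over area.

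Let $\beta$ be any function, and let $(\mathbf E,p)$ be any pair with $\nabla\cdot\mathbf E+\rho p=1-\rho$. Then

$$\int\big[2\beta(1-\rho)-|\nabla\beta|^2-\rho\beta^2\big]\ \le\ W\ \le\ \int\big(|\mathbf E|^2+\rho p^2\big). \tag{8}$$

Indeed, the outer members differ by $\int[|\mathbf E+\nabla\beta|^2+\rho(p-\beta)^2]$, and both equal $W$ when $\beta=p=b$ and $\mathbf E=-\nabla b$. This elimination of the electric potential is standard for Klein–Gordon–Maxwell fields [10]. For general $\rho$ we define $W$ as the supremum of the left side over compactly supported $\beta$ in the Sobolev space $H^1$. It is then lower semicontinuous under local $L^2$ convergence of $\rho$.

A periodic configuration lives on a flat torus of area $S$ with flux $\int h=2\pi N$, where $N$ is an integer. Its mean induction is $\bar h=2\pi N/S$. We define $\epsilon(\bar h)$ as the infimum of $\mathcal E/S$ over all tori and configurations with that mean induction. In an external field the system minimizes $\epsilon(\bar h)-2h_{\rm ext}\bar h$, which vanishes for the uniform condensate. The field is therefore expelled up to

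$$h_{c1}=\inf_{\bar h>0}\frac{\epsilon(\bar h)}{2\bar h}=\inf_{N\ge1}\frac{\mathcal E}{4\pi N},\qquad H_{c1}=\frac{m_\gamma^2}{2e}\,h_{c1}. \tag{9}$$

On each torus the minimum is attained. The choice $\beta=-1$ gives $\int\rho\le W+2S$. A minimizing sequence is thus bounded in $H^1$ in Coulomb gauge, once the constant part of $\mathbf a$ has been reduced by large gauge transformations. By lower semicontinuity a weak limit is a minimizer.

This limit is not the normal state, because $W=\infty$ when $\rho\equiv0$. Hence $-\Delta+\rho$ is invertible and $\delta W=-\int(2b+b^2)\,\delta\rho$. The minimizer solves the full field equations and is smooth by elliptic regularity. Vortex lattices therefore exist at every $\bar h>0$, and lower bounds need only be proved for smooth fields.

## 3 Exact vortices in charged condensate

On the plane, with polar coordinates $(x,\theta)$, set

$$\psi=f(x)e^{in\theta},\qquad \mathbf a=n\,(1-w(x))\nabla\theta,\qquad w(0)=1,\qquad n\ge1 .$$

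Then $h=-nw'/x$, and the field equations are

$$x\Big(\frac{w'}{x}\Big)'=f^2w,\qquad \Delta f=\Big[\frac{n^2w^2}{x^2}-\kappa^2(2b+b^2)\Big]f,\qquad \Delta b=(1+b)f^2-1. \tag{10}$$

These are the equations of Ref. [2], with $A=1-w$, $F=f$ and $B=1+b$. We solve them by minimizing (7) over $(f,w)$, as in the Ginzburg–Landau case [11]. The trial profiles given below have finite energy. Replacing $f$ by $|f|$ and truncating $w$ does not raise the energy, so we may assume $f\ge0$ and $0\le w\le1$.

Since there is no potential, we must first show that the energy keeps $f$ near $1$. The function $g=\max(1-f,-1)$ satisfies

$$2g(1-\rho)-\rho g^2\ge(1-f)^2 .$$

To see this, note that the left side is $(1-f)^2(2+2f-f^2)$ for $f\le2$ and $f^2-2$ for $f\ge2$. Insert $\beta=\zeta g$ in (8), where the cutoffs $0\le\zeta\le1$ increase to $1$ with $\int|\nabla\zeta|^2\to0$. Logarithmic cutoffs do this in two dimensions. The result is

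$$\int(1-f)^2\le W+\int|\nabla f|^2. \tag{11}$$

Along a minimizing sequence, $f-1$ is thus bounded in $H^1(\mathbb R^2)$. The Cauchy–Schwarz inequality gives $|1-w(x)|\le x\sqrt{\mathcal E/4\pi}$, so the condition $w(0)=1$ survives in the limit. A weakly convergent subsequence yields a minimizer.

Radial $H^1$ functions vanish at infinity, so $f\to1$. It follows that $-\Delta+\rho$ is coercive on $H^1$, that $b$ exists, is radial and tends to zero, and that (10) holds for $x>0$. The fields $\psi$ and $\mathbf a$ are locally $H^1$ and in Coulomb gauge. A point has zero capacity, so they solve the field equations weakly across the origin, and are smooth. In particular $f(0)=b'(0)=0$. Uniqueness for the ordinary differential equation gives $f>0$ for $x>0$.

By (10), $h'=-nf^2w/x\le0$. Since $h$ is square integrable, it is nonnegative. Thus $w$ decreases, and finiteness of the energy forces $w\to0$.

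The equations for $(w,f-1,b)$ and their derivatives can now be read as a linear system whose coefficient matrix tends to a constant. The limiting eigenvalues are $\pm1$ and the roots of $k^4-k^2+4\kappa^2=0$. None lies on the imaginary axis, so the solution decays exponentially. The enclosed charge, proportional to $xb'$, tends to zero. This establishes the existence of neutral vortices for all $n$ and $\kappa$.

We turn to the tension for $n=1$. Write $T=\mathcal E/2\pi$, so that the physical tension is $(\pi J_0/4m_H)\,2T$. For an upper bound take

$$\rho=1-(1-u)e^{-u},\qquad \mathbf E=\tfrac12\,\mathbf x\,e^{-u},\qquad p=0,\qquad w=xK_1(x),\qquad u=\frac{x^2}{s},\qquad s=\frac{\sqrt8}{\kappa}.$$

Here $K_0,K_1$ are modified Bessel functions, and $h=K_0$. The constraint in (8) is satisfied, and the electric contribution to $T$ is at most $\kappa^2s^2/32=1/4$.

For the gradient energy we use $u/\rho\le P\equiv\frac12+\frac38u+\frac15u^2$. This is equivalent to $e^u(P-u)\ge(1-u)P$, which holds because $P-u>0$ and

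$$\big(1+u+\tfrac12u^2\big)(P-u)-(1-u)P=\tfrac7{80}u^3+\tfrac1{10}u^4 .$$

Hence

$$\int_0^\infty f'^2\,x\,dx=\frac12\int_0^\infty\frac u\rho\,(2-u)^2e^{-2u}du\le\frac{261}{640}.$$

For the remaining terms we use

$$\int_\ell^\infty(K_0^2+K_1^2)\,x\,dx=\ell K_0(\ell)K_1(\ell),\qquad \ell K_1(\ell)\le1,\qquad K_0(\ell)\ge\ln\frac2\ell-\gamma, \tag{12}$$

where $\gamma$ is Euler's constant. Both inequalities become equalities as $\ell\to0$. In the same limit,

$$\int_\ell^\infty(1-\rho)\frac{dx}x=\ln\frac{\sqrt s}{\ell}-\frac{1+\gamma}2+o(1).$$

Subtracting this from the integral in (12) gives

$$\int_0^\infty(\rho K_1^2+K_0^2)\,x\,dx=\ln\frac2{\sqrt s}+\frac{1-\gamma}2+\int_0^\infty(1-\rho)(1-w^2)\frac{dx}x .$$

The last integrand is positive only for $x<\sqrt s$. The bound $K_0\le\sqrt{\pi/2x}$ gives $1-w^2\le\frac43\sqrt{\pi/2}\,x^{3/2}$, so the last integral is less than $2.5\,\kappa^{-3/4}$. Adding the contributions, and using $\frac{741}{320}+\frac12\ln2-\gamma<2.085$, we obtain

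$$2T\le\ln\kappa+2.085+5\kappa^{-3/4}. \tag{13}$$

For a lower bound we return to the exact minimizer and let $\kappa\to\infty$. We know that $T=O(\ln\kappa)$. Integrating $(hw)'=-\rho w^2/x-xh^2$ and $h'=-\rho w/x$ gives

$$0\le h\le h(0)=\int_0^\infty\rho w\,\frac{dx}x\le T. \tag{14}$$

Introduce a new scale $s$ and the functions

$$z=\frac{s}{s+x^2},\qquad y=2z^2-z,\qquad U=\frac{1-y^2-xy'}{x^2}=\frac{z-z^2+8z^3+4z^4}{s}.$$

They obey $y\ge-s/x^2$ and $(1-z)^2/x^2\le U\le12/(s+x^2)$. With norms taken in the measure $x\,dx$,

$$\|U'\|^2=\frac{2J}{s^2},\qquad J=\int_0^1z(1-z)(1-2z+24z^2+16z^3)^2dz=\frac{18749}{630}.$$

We choose $s=\sqrt{2J}/\kappa$, so that $\|U'\|=\kappa$.

Since $w\le1$, we have $f'^2\ge w^2(\rho'y/x-\rho y^2/x^2)$. An integration by parts gives

$$\int_0^\infty\Big(f'^2+\frac{\rho w^2}{x^2}\Big)x\,dx\ge\int_0^\infty\rho w^2U\,x\,dx+2\int_0^\infty\rho why\,x\,dx .$$

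By (14), the last term is at least $-2sT^2=o(1)$.

Next take $\beta=w^2U/2\kappa^2$ in (8):

$$\frac{\kappa^2W}{2\pi}\ge\int_0^\infty(1-\rho)w^2U\,x\,dx-\frac{\|(w^2U)'\|^2+\|fw^2U\|^2}{4\kappa^2}.$$

From $xU\le6/\sqrt s$ we get $\|(w^2U)'\|\le\kappa+12\sqrt{T/s}$ and $\|fw^2U\|^2\le36T/s$. The fraction is therefore at most $\frac14+o(1)$. When the two estimates are added, $\rho$ cancels:

$$T\ge\int_0^\infty(h^2+w^2U)\,x\,dx-\tfrac14-o(1).$$

Split the integral at $x_0=\kappa^{-1/4}$. For $x\le x_0$, (14) gives $w\ge1-Tx_0^2/2$, and

$$\int_0^{x_0}U\,x\,dx=\ln\frac{x_0}{\sqrt s}+\frac{13}6+o(1).$$

For $x\ge x_0$ we have $x^2U\ge1-O(\kappa^{-1/2})$. At fixed $w(x_0)$, the integral $\int_{x_0}^\infty(w'^2+w^2)\,dx/x$ is minimized by a multiple of $xK_1$, so it is at least $w(x_0)^2K_0(x_0)$. Collecting terms,

$$2T\ge\ln\kappa+\tfrac{23}6-\tfrac12\ln(2J)+2\ln2-2\gamma-o(1).$$

The constant equals $2.022\ldots$. Together with (13), this proves (3).

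## 4 Energetics and the lower critical field

The upper bound in (2) follows from the trial configuration behind (13). Cut off $\mathbf E$ and $w$ smoothly at a large radius, set $\rho=1-\nabla\cdot\mathbf E$, and place the result on a large torus. The energy bound changes by an arbitrarily small amount, and (9) applies.

The lower bound must allow any number of vortices and antivortices, with cores of any shape. Consider a smooth configuration on a torus with $N\ge1$. Let $t>0$ be a regular value of $f$, and let $S_t$ and $L_t$ be the area and perimeter of $\{f\le t\}$. We claim that for every $\lambda>0$

$$\int_{f>t}|\mathbf v|^2+\lambda^2\int h^2\ \ge\ 2\pi N\,K_0(\ell_t),\qquad \ell_t=\frac{L_t/\lambda+S_t/\lambda^2}{2\pi N}. \tag{15}$$

The proof follows the idea of the vortex-ball construction of Sandier and Jerrard [8]. We replace the balls by parallel sets, grown by a rule similar to the "moats" of Ref. [12]. This controls the area swept out, and with it the magnetic flux, for any $N$.

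By rescaling lengths we may take $\lambda=1$. Since $\mathbf v$ is bounded near the level curve, we may also approximate $\{f\le t\}$ by a polygonal region $\mathcal C(0)$ that contains all zeros of $\psi$ in its interior. Each connected component $C$ has an integer degree $d$, given by

$$2\pi d=\oint_{\partial C}\mathbf v\cdot d\mathbf l+\int_Ch,$$

and the degrees sum to $N$. Call a component active if $d\ne0$, and put $\mathcal D=\sum|d|\ge N$.

Now grow the region in a fictitious time $\tau$. Each active component is replaced by the set of points within a given distance of it, and this distance increases at the rate $N/\mathcal D$. Inactive components stay fixed. When components touch they merge, their degrees add, and $\mathcal D$ is updated. There are finitely many mergers, and the growing region $\mathcal C(\tau)$ eventually fills the torus.

The perimeter of the parallel set of a connected region grows by at most $2\pi$ per unit distance. This is Sz.-Nagy's inequality [13], and it can be checked directly in our setting. Except at finitely many distances, where the length can only jump down, the boundary consists of segments and convex circular arcs. These meet tangentially or at re-entrant corners with turning angles $-\vartheta_j$. The growth rate of the length is the total angle of the arcs minus $\sum2\tan(\vartheta_j/2)$, which is at most the total turning. By Gauss–Bonnet, the total turning is $2\pi$ times the Euler characteristic, and so is at most $2\pi$.

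There are at most $\mathcal D$ active components, so the total perimeter is at most $L_t+2\pi N\tau$. The speed is at most $1$, and therefore

$$\frac{d}{d\tau}\,\mathrm{Area}\,\mathcal C(\tau)\le L_t+2\pi N\tau. \tag{16}$$

Let $\Phi(\tau)=\int_{\mathcal C(\tau)}|h|$. The integral of $|\mathbf v|$ along the active boundaries is at least $2\pi\mathcal D-\Phi$. Multiplying by the speed gives

$$\frac{d}{d\tau}\int_{\mathcal C(\tau)\setminus\mathcal C(0)}|\mathbf v|\ge2\pi N-\Phi(\tau). \tag{17}$$

Put $\chi(\tau)=K_0(\ell_t+\tau)$. At each point, evaluate $\chi$ and $\chi'$ at the time when that point is absorbed. We use $|\mathbf v|^2\ge2|\chi'||\mathbf v|-\chi'^2$ outside $\mathcal C(0)$, and $h^2\ge2\chi|h|-\chi^2$ everywhere. Since $\int\chi|h|=\int_0^\infty|\chi'|\Phi\,d\tau$, the flux cancels against (17). By (16), the left side of (15) is then at least

$$4\pi N\chi(0)-S_t\chi(0)^2-\int_0^\infty(\chi'^2+\chi^2)(L_t+2\pi N\tau)\,d\tau .$$

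Substitute $L_t=2\pi N\ell_t-S_t$. The coefficient of $S_t$ is $\int_0^\infty(\chi'+\chi)^2d\tau\ge0$. By (12), the rest equals $2\pi NK_0(\ell_t)[2-\ell_tK_1(\ell_t)]\ge2\pi NK_0(\ell_t)$. This proves (15).

It remains to bound $L_t$ and $S_t$ by the energy. The choice $\beta=(1-\rho)_+/(2\sqrt2\,\kappa)$ in (8) gives

$$\int|\nabla f|^2+\kappa^2W\ge\int_{f<1}\Big[\Big(1-\frac\rho2\Big)|\nabla f|^2+\Big(\frac\kappa{\sqrt2}-\frac18\Big)(1-\rho)^2\Big]. \tag{18}$$

Suppose $0<\lambda\le1$ and $\lambda\sqrt\kappa\ge1$, and set

$$\alpha=2^{-1/4}\sqrt\kappa-\frac2{3\lambda}>0,\qquad \mu(t)=2\alpha(1-t^2)\sqrt{1-t^2/2}.$$

Then $\kappa/\sqrt2-1/8\ge\alpha^2+4\alpha/3\lambda$. For $f<1$ we also have

$$\Big(1-\frac\rho2\Big)|\nabla f|^2+\alpha^2(1-\rho)^2\ge\mu(f)|\nabla f|,$$

$$\int_f^1\mu\,dt\le\frac{2\alpha}3(1-f)^2(2+f)\le\frac{4\alpha}3(1-\rho)^2 .$$

By the coarea formula, the right side of (18) is at least

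$$\int_0^1\mu(t)\Big(L_t+\frac{S_t}\lambda\Big)dt=2\pi N\int_0^1\lambda\mu(t)\,\ell_t\,dt .$$

Moreover $\int\rho|\mathbf v|^2\ge\int_0^12t\,dt\int_{f>t}|\mathbf v|^2$, and almost every $t$ is regular. Applying (15) and (12),

$$\int\big(|D\psi|^2+\lambda^2h^2\big)+\kappa^2W\ge2\pi N\int_0^1\Big[2t\Big(\ln\frac2{\ell_t}-\gamma\Big)+\lambda\mu\ell_t\Big]dt .$$

The bracket is smallest at $\ell_t=2t/\lambda\mu$, and

$$\int_0^12t\Big(\ln\frac{\lambda\mu}t+1-\gamma\Big)dt=\ln(\lambda\alpha)+\tfrac32\ln2-\gamma .$$

Since $\frac23\,2^{1/4}<0.8$ and $\frac54\ln2-\gamma>0.289$, we arrive at

$$\int\big(|D\psi|^2+\lambda^2h^2\big)+\kappa^2W\ge2\pi N\big[\ln(\lambda\sqrt\kappa-0.8)+0.289\big]. \tag{19}$$

For $\lambda=1$ this says that $4h_{c1}\ge2\ln(\sqrt\kappa-0.8)+0.578$, which completes the proof of (2).

The same inequality gives the lower bound in (5). Take $\lambda^2=1/(1+\bar h)$ and use

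$$\int h^2-S\bar h^2\ge\lambda^2\int(h-\bar h)^2\ge\lambda^2\int h^2-2\pi N .$$

If $\lambda\sqrt\kappa\ge1$, apply (19). Otherwise the logarithm in (5) is negative, and $\epsilon\ge\bar h^2$ suffices.

For the upper bound in (5), put one vortex at the center of a square cell of area $2\pi/\bar h$. With $u=\kappa x^2$, take $\rho=u(4-3u)$ and $\mathbf E=\frac12\mathbf x(1-u)^2$ for $u\le1$. Take $\rho=1$ and $\mathbf E=0$ elsewhere, and $p=0$ throughout. The gradient and electric energies are then pure numbers.

For $\bar h<1$ choose $w=(1-x^2)_+$, which gives $\mathcal E\le\pi\ln\kappa+O(1)$. For $1\le\bar h\le\kappa$ choose a uniform magnetic field, with $\mathbf v$ the rotated gradient of the periodic Green function. By scaling, $|\mathbf v|\le1/x+O(\sqrt{\bar h})$, so $\int\rho|\mathbf v|^2\le\pi\ln(\kappa/\bar h)+O(1)$. This proves (5).

## 5 Strong fields and light scalars

When the cores overlap we use an argument of Bogomolny type [14]. For any $k>0$ let $\Omega=\sqrt{\kappa^2+k}$, and define

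$$\omega(\rho)=\max\Big(\Omega-\frac\rho{4\Omega},\ \kappa\Big),\qquad \eta=\omega^2-\kappa^2,\qquad G=2(k-\eta).$$

Primes on these functions denote $d/d\rho$. Near $\rho=0$ we have $G=\rho-\rho^2/8\Omega^2$. The field $G\mathbf v$ is therefore Lipschitz across the zeros of $\psi$, and its curl integrates to zero. Hence

$$\int Gh=\int2fG'\,\nabla f\times\mathbf v\le\int\big(G'^2|\nabla f|^2+\rho|\mathbf v|^2\big).$$

The choice $\beta=\omega/\kappa-1$ in (8) gives

$$\kappa^2W\ge\int\big[2\kappa(\omega-\kappa)-\rho\eta-4\rho\,\omega'^2|\nabla f|^2\big].$$

These two steps together use no more than the available gradient energy. For $\rho<\rho_*\equiv4\Omega(\Omega-\kappa)$,

$$G'^2+4\rho\,\omega'^2=\frac{\omega^2}{\Omega^2}+1-\frac\omega\Omega\le1,$$

and for $\rho>\rho_*$ both derivatives vanish. Using $h^2+(G-2k)h\ge-\eta^2$, we conclude that

$$\mathcal E-2k\int h\ \ge\ \int\Psi(\rho),\qquad \Psi=2\kappa(\omega-\kappa)-\eta^2-\rho\eta. \tag{20}$$

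Since $\Psi=0$ for $\rho\ge\rho_*$, it is enough to bound $\Psi$ on $[0,\rho_*]$. There $\eta+\rho/2=k+\rho^2/16\Omega^2$. With $k\le\Omega^2$ and $\rho\le4\Omega^2$,

$$\eta^2+\rho\eta=k^2+\rho^2\Big[\frac k{8\Omega^2}+\frac{\rho^2}{256\Omega^4}-\frac14\Big]\le k^2-\frac{\rho^2}{16}.$$

It follows that

$$\Psi\ge2\kappa(\Omega-\kappa)-k^2-\frac{\kappa\rho}{2\Omega}+\frac{\rho^2}{16}\ge2\kappa(\Omega-\kappa)-k^2-\frac{\kappa^2}{\Omega^2}.$$

Setting $k=\bar h$ in (20) gives the lower bound in (6).

For the upper bound take a uniform field, and let $\psi$ be the lowest Landau level state on the triangular lattice with one flux quantum per cell [15]. If its mean density is $\rho_0$, its kinetic energy density is $\bar h\rho_0$. The Fourier coefficients of $\rho$ have modulus $\rho_0e^{-Q^2/4\bar h}$, and the nonzero reciprocal vectors satisfy

$$Q^2\ge\frac{4\pi\bar h}{\sqrt3},\qquad \sum_{\mathbf Q\ne0}e^{-Q^2/2\bar h}=0.1595\ldots$$

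In (8) choose $p=1/\rho_0-1$, and let $\mathbf E$ be the gradient field with $\nabla\cdot\mathbf E=1-\rho/\rho_0$. Then

$$\epsilon(\bar h)\le\bar h^2+\bar h\rho_0+\kappa^2\frac{(1-\rho_0)^2}{\rho_0}+0.16\,\frac{\sqrt3\,\kappa^2}{4\pi\bar h}.$$

The choice $\rho_0=\kappa/\sqrt{\kappa^2+\bar h}$ completes the proof of (6).

At $\bar h=2\kappa$, with $\kappa\ge10^4$, the two bounds determine $\epsilon-\bar h^2$ to within $0.6\%$. A constant $\beta$ in (8) shows that the mean density obeys $(1-\langle\rho\rangle)^2/\langle\rho\rangle\le W/S$. The minimizer on the triangular cell therefore has $\langle\rho\rangle=1+O(\kappa^{-1/2})$ at the field where (1) predicts that the condensate disappears.

Inequality (20) also gives the lower critical field for light scalars. On $[0,\rho_*]$,

$$\Psi=(\omega-\kappa)\Big\{2\kappa-(\omega+\kappa)\big[(2\Omega-\omega)^2-\kappa^2\big]\Big\},\qquad (\omega+\kappa)(2\Omega-\omega)^2\le\tfrac4{27}(2\Omega+\kappa)^3,$$

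where the second relation is the inequality of arithmetic and geometric means. Thus $\Psi\ge0$ if $2\Omega+\kappa=3(\kappa/2)^{1/3}$. For $\kappa\le10^{-3}$, (20) and (9) then give

$$h_{c1}\ge k=\Big[\tfrac32(\kappa/2)^{1/3}-\tfrac12\kappa\Big]^2-\kappa^2\ge1.40\,\kappa^{2/3}.$$

Conversely, (6) at $\bar h=\kappa^{2/3}$ gives $\epsilon\le3.023\,\kappa^{4/3}$, so $h_{c1}\le1.52\,\kappa^{2/3}$. Since $m_\gamma^2\kappa^{2/3}=(2e^2J_0)^{2/3}$, this proves (4).

The symmetric unit vortex is much more expensive in this regime. If its energy satisfies $T\le1/100$, then $w\ge1/2$ on $[0,2]$. The term $\rho w^2/x^2$ then forces $f(x_1)\le1/2$ at some $x_1\in[1,2]$. For $\kappa\le1/2$, (11) gives

$$T\ge\frac34\int_{x_1}^\infty\big[f'^2+\kappa^2(1-f)^2\big]x\,dx\ge\frac3{16}\,\frac{\kappa x_1K_1(\kappa x_1)}{K_0(\kappa x_1)}.$$

In either case $T$ is at least of order $1/\ln(1/\kappa)$, which far exceeds $\kappa^{2/3}$ as $\kappa\to0$. The lattice is therefore strongly bound relative to separated unit vortices.

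Finally we derive the magnetization. For this we must justify differentiating the bounds, which we do with the scaling that underlies the virial theorem [16]. Let $\varphi=\epsilon-\bar h^2$. Rescale lengths by $e^{-\sigma/2}$, multiplying $\mathbf a$ by $e^{\sigma/2}$ and $\mathbf E$ by $e^{-\sigma/2}$. This preserves the constraint in (8) and multiplies $\bar h$ by $e^\sigma$. Hence

$$\ln\varphi(e^\sigma)=\inf\ \ln\big(c_{-1}e^{-\sigma}+c_0+c_1e^\sigma+c_2e^{2\sigma}\big),\qquad c_j\ge0,$$

where the infimum runs over all configurations $(\psi,\mathbf a,\mathbf E,p)$ with $\bar h=1$.

The second derivative of each logarithm is the variance of a variable with values in $[-1,2]$, so it is at most $9/4$. Thus $\ln\varphi(e^\sigma)-9\sigma^2/8$ is concave. In particular $\varphi$ is differentiable at any equilibrium induction $\bar h>0$, and there $h_{\rm ext}-\bar h=\varphi'/2$.

Suppose that, on a unit interval centered at that point, $\ln\varphi(e^\sigma)$ is within a small $\delta$ of a function with bounded second derivative. By the concavity just shown, difference quotients with step $\pm\sqrt\delta$ bound the difference of the two derivatives by $O(\sqrt\delta)$. Applying this to (5) and (6) gives

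$$h_{\rm ext}-\bar h\ \sim\ \begin{cases}\dfrac14\ln\dfrac\kappa{1+\bar h}, & \dfrac{\kappa}{1+\bar h}\to\infty,\\[3mm] \dfrac{\kappa}{2\sqrt{\kappa^2+\bar h}}, & \dfrac{\bar h}{\kappa+\kappa^{2/3}}\to\infty,\end{cases} \tag{21}$$

where $\sim$ means that the ratio tends to one. For heavy scalars the diamagnetic response first falls logarithmically. It then levels off at Schafroth's value [7], which is $eJ_0/2m_H$ in physical units. Once the Landau level becomes relativistic, it decays as the inverse square root of the field.

## 6 Fermion dynamics and the low energy theory

So far the fermions have been rigid. In the Thomas–Fermi treatment of Ref. [2], their density is $J_0\,\nu(b)$, with

$$\nu(b)=(1-qb/3)_+^3,\qquad q=\frac{3m_H}{2\mu_F},\qquad \mu_F=(3\pi^2J_0)^{1/3}.$$

Gauss's law becomes $\Delta b=(1+b)\rho-\nu(b)$. In the supremum defining $W$, the term $2\beta$ is replaced by $2\int_0^\beta\nu(b)\,db$. The new term never exceeds $2\beta$, so all our upper bounds on the energy persist.

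For $\beta\ge0$ the new term is at least $2\beta-q\beta^2$. This changes $1/8$ to $(1+q)/8$ in (18). Hence (19) holds with $\kappa$ replaced by $\kappa-\sqrt2\,q/8$ on its right side.

For helium at $J_0^{1/3}=0.15$ to $0.5$ MeV, $\kappa$ runs from about $9\times10^6$ to $1.5\times10^6$, and $q/\kappa<3\times10^{-3}$. The lower constant in (2) shifts by less than $10^{-3}$, which is within the rounding made there. Thus (2) remains valid. It gives $H_{c1}\simeq6\times10^7$ Gauss and $H_{c1}\simeq2\times10^9$ Gauss at the two ends of this density range.

At leading order, the nonrelativistic effective theory is the Schrödinger–Maxwell system. Its energy is (7) with the term $\rho\beta^2$ omitted from (8), or equivalently with $p=0$. This can only increase $W$, and the trial configurations used for (2) and (5) already have $p=0$. Both results therefore hold for the charged Bose liquid of Refs. [3,5] as well.

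As noted in Ref. [2], the vortex core in a helium dwarf is narrower than the interparticle spacing. Quantum corrections may therefore change the core energy, and may limit the fields to which the classical lattice extends. The bounds above fix the classical values to which such corrections must be added.

## References

[1] G. Gabadadze and R. A. Rosen, "Charged condensate and helium dwarf stars," arXiv:0806.3692.

[2] G. Gabadadze and R. A. Rosen, "Vortex structure in charged condensate," arXiv:0905.2444.

[3] A. S. Alexandrov, Phys. Rev. B **60**, 14573 (1999); arXiv:cond-mat/0308491.

[4] E. Babaev, Phys. Rev. B **63**, 172502 (2001).

[5] V. V. Kabanov and A. S. Alexandrov, "Vortex matter in the charged Bose liquid at absolute zero," arXiv:cond-mat/0411298.

[6] K. Lee, arXiv:hep-th/9311100; Y. Kim, S. Jeon and H. Song, arXiv:2505.04359.

[7] M. R. Schafroth, Phys. Rev. **100**, 463 (1955). For the relativistic gas see P. Elmfors, P. Liljenberg, D. Persson and B.-S. Skagerstam, arXiv:hep-ph/9407355, and H. Pérez Rojas, arXiv:hep-th/9510191.

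[8] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier and S. Serfaty, arXiv:1011.4616.

[9] "Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg–Landau energy," arXiv:2612.37158.

[10] V. Benci and D. Fortunato, Rev. Math. Phys. **14**, 409 (2002).

[11] M. S. Berger and Y. Y. Chen, J. Funct. Anal. **82**, 259 (1989).

[12] M. X. Goemans and D. P. Williamson, SIAM J. Comput. **24**, 296 (1995).

[13] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **20**, 36 (1959).

[14] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976); M. A. Lohe, Phys. Rev. D **23**, 2335 (1981).

[15] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957); W. H. Kleiner, L. M. Roth and S. H. Autler, Phys. Rev. **133**, A1226 (1964).

[16] M. M. Doria, J. E. Gubernatis and D. Rainer, Phys. Rev. B **39**, 9573 (1989).
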